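\documentclass[11pt]{scrartcl}
\usepackage[a4paper,total={16cm,24cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Approximation of the Core\\ for Submodular Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how well the core can be approximated in polynomial time in committee elections and participatory budgeting with monotone submodular utilities. Up to a lower-order additive term, the best possible factor is $\frac{e}{e-1}\approx1.58$. The best known factors were $2$ for committee elections and $67.37$ for arbitrary costs. With the customary additive term of a single candidate, we obtain the factor $1.82$, also for arbitrary costs.

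Like \citet{BGP26}, we read off a payment certificate from a local optimum of a harmonic objective. We do so over many rounds and average the certificates. Each voter carries a \emph{reserve} from round to round, which keeps the error caused by indivisibility from growing with the number of rounds. Averaging certificates also gives a $(\frac43+\eps)$-approximation for divisible goods with concave utilities, improving the recent factor $\frac{e}{e-1}$ for that model.
\end{abstract}

\tableofcontents

\section{Introduction}

In participatory budgeting, $n$ voters choose a set $W$ out of $m$ candidates, each of which has a cost, subject to a budget. Committee elections are the special case of equal costs. Candidates are often partial substitutes: a second park in the same neighborhood adds less than the first. We therefore let each voter $i$ have a monotone submodular utility function $u_i$, scaled so that no single candidate is worth more than $1$.

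The \emph{core} asks that no coalition can use its share of the budget to buy a set $T$ that all its members prefer to $W$. \citet{BGP26} recently proved that the core of an approval-based committee election is non-empty, and \citet{Sko26} extended their proof to additive utilities and arbitrary costs, up to one candidate. For submodular utilities, a multiplicative loss is unavoidable. In the \emph{$\gamma$-approximate core}, a coalition may only deviate if $u_i(T)\ge\gamma\,(u_i(W)+1)$ for all its members. \citet{MSWW22} showed that $\gamma=1.015$ may be unattainable and that $\gamma=67.37$ can be attained in polynomial time. For committee elections, \citet{MMS23} lowered the factor to $2$. The optimal factor for polynomial-time algorithms has remained open.

We show that it is $\frac{e}{e-1}$. More precisely, we give a deterministic polynomial-time algorithm that, for arbitrary costs, finds a feasible set $W$ such that no coalition can afford a set $T$ with
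\[
u_i(T)\ \ge\ \frac{e}{e-1}\Bigl(u_i(W)+8\sqrt{u_i(W)+1}\Bigr)\qquad\text{for all its members } i.
\]
Unless $\mathrm P=\mathrm{NP}$, the leading constant cannot be lowered, whatever lower-order term is allowed. This hardness holds already for one voter. Thus, all coalitions can be protected at once with the same factor that is needed to maximize a single submodular function. A second version of our algorithm computes an outcome in the $1.82$-approximate core.

Our proofs share an add-and-delete argument with \citet{BGP26}. They certify stability by letting each voter divide a unit budget between payments and a \emph{reserve}, and they use an objective, harmonic entropy, with two properties:
\begin{itemize}
\item The gain from adding a candidate is controlled by the reserves of its supporters. At a local optimum, no loser has too much support.
\item The loss from deleting a candidate is controlled by the payments it receives. A set that costs more than the voters own cannot be a local optimum.
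\end{itemize}
To get below the factor $2$, they cap the payments to each winner, so that a deviating coalition can be charged for the winners it keeps. This step does not carry over to submodular utilities. A coalition can replace the winners by substitutes, which have no marginal value given $W$ and are therefore free.

Our remedy is to charge for such candidates at a time when they still had marginal value. The \emph{harmonic reserve rule} pays out the budget over $J$ rounds and finds a local optimum of a harmonic objective in each. Every round yields prices, and their average is our certificate. Averaging takes the place of the caps, so we only need harmonic numbers and uniform payments. The difficulty is that the optimal factor calls for many rounds, while each round can lose one candidate's worth of utility. Here the reserve is essential. A voter with utility $u$ holds back enough money for about $\sqrt u$ further payments, and we show that her total loss is then $O(\sqrt{u+1})$, however many rounds there are.

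\paragraph{Related Work.}
Earlier work on approximating the core falls into three groups.

First, one can require deviating voters to gain a lot, as we do. This goes back to \citet{FMS18}. For approval utilities, \citet{PS20} show that Proportional Approval Voting achieves the factor $2$, and the submodular bound of \citet{MMS23} extends their argument. \citet{MSWW22} round fractional solutions, and their guarantee has a somewhat stronger form: it replaces $u_i(W)+1$ by $\max_c u_i(W\cup\{c\})$. For committee elections beyond submodularity, the factor $e$ can be attained for XOS utilities \citep{MMS23} and $2e$ for subadditive utilities \citep{ABL26}, both as existence results.

Second, one can shrink the budget of a deviating coalition. Constant factors are then possible for all monotone preferences \citep{JMW20,SN26}.

Finally, one can make the candidates divisible. For concave utilities, the core is then non-empty \citep{Fol70}, and it can be computed to any accuracy for homogeneous utilities \citep{FGM16} and for a class of separable piecewise-linear ones \citep{KP25}. The work closest to ours is by \citet{PV26}, who obtain the factor $\frac{e}{e-1}$ for all monotone concave utilities. They spend the budget in stages and maximize the Nash product of the gains in each stage. The idea of proceeding in rounds is theirs, and it echoes the greedy algorithm of \citet{NWF78}. We add the reserves that make it work for indivisible candidates. We also improve their factor to $\frac43+\eps$ in their own model.

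\paragraph{Outline.}
Section~\ref{sec:prices} introduces our certificates. We analyze a single round in Section~\ref{sec:round} and the full rule in Section~\ref{sec:rule}. Section~\ref{sec:comp} gives the polynomial-time implementation, and Section~\ref{sec:lower} the matching lower bounds. Section~\ref{sec:div} treats divisible goods.

\section{Preliminaries}

Let $N=[n]=\{1,\dots,n\}$ be the set of \emph{voters} and $C$ a set of $m$ \emph{candidates} with positive costs. Given a budget $B>0$, the \emph{quota} of $c\in C$ is $q_c=n\cdot\mathrm{cost}(c)/B$, and we write $q(X)=\sum_{c\in X}q_c$. A set $W\subseteq C$ is \emph{feasible} if $q(W)\le n$. A coalition $S\subseteq N$ can \emph{afford} $T\subseteq C$ if $q(T)\le|S|$. In a committee election with $k$ seats, all quotas equal $\frac nk$.

Each voter has a monotone submodular function $u_i\colon2^C\to\R_{\ge0}$ with $u_i(\emptyset)=0$ and $u_i(\{c\})\le1$ for all $c\in C$. We write $u_i(X\mid W)=u_i(W\cup X)-u_i(W)$ and omit braces around single candidates. Thus $u_i(c\mid W)\in[0,1]$ and $u_i(C)\le m$. For all $T,W\subseteq C$ and $X\subseteq C\setminus W$, monotonicity and submodularity give
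\begin{align}
\sum_{c\in T}u_i(c\mid W)&\ge u_i(T)-u_i(W),\label{eq:sub1}\\
\sum_{d\in X}u_i\bigl(d\mid W\cup(X\setminus d)\bigr)&\le u_i(X\mid W).\label{eq:sub2}
\end{align}
For computational statements, all numbers are rational and utilities are accessed by value queries.

\begin{definition}[$f$-core]
Let $f\colon\R_{\ge0}\to\R_{>0}$ be non-decreasing. A feasible set $W$ is in the \emph{$f$-core} if no non-empty coalition $S$ can afford a set $T$ with $u_i(T)\ge f(u_i(W))$ for all $i\in S$.
\end{definition}

Feasible supersets of $W$ inherit this property, so unused seats can be filled arbitrarily. We work with the two functions
\[
f_1(u)=\frac{e}{e-1}\bigl(u+8\sqrt{u+1}\bigr)\qquad\text{and}\qquad f_2(u)=1.82\,(u+1).
\]
The $f_2$-core is the $1.82$-approximate core. By the AM--GM inequality, $f_1(u)\le(\frac{e}{e-1}+\eps)u+O(\frac1\eps)$ for all $\eps\in(0,1)$.

\section{The Core and Price Systems}\label{sec:prices}

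We certify stability using an approximate version of \emph{Lindahl priceability} \citep{MSW22}. A \emph{price system} specifies a price $\pi_{ic}\ge0$ for each voter $i$ and candidate $c$. We write $\pi_i(T)=\sum_{c\in T}\pi_{ic}$.

\begin{definition}
A set $W$ is \emph{$f$-priceable} if there is a price system such that
\begin{itemize}
\item[(L1)] $\sum_{i\in N}\pi_{ic}\le q_c$ for every $c\in C$, and
\item[(L2)] $\pi_i(T)>1$ for every $i\in N$ and $T\subseteq C$ with $u_i(T)\ge f(u_i(W))$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cert}
Every feasible $f$-priceable set is in the $f$-core.
\end{lemma}
\begin{proof}
If $S\ne\emptyset$ and $u_i(T)\ge f(u_i(W))$ for all $i\in S$, then $|S|<\sum_{i\in S}\pi_i(T)\le q(T)$.
\end{proof}

Condition (L1) does not refer to $W$ and is preserved under averaging. We may therefore collect price systems along the way to $W$, and only their average has to satisfy (L2).

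\section{Harmonic Rounds}\label{sec:round}

The harmonic entropy of \citet{BGP26} takes the value $1+\frac12+\dots+\frac1x$ on the uniform distribution with $x+1$ coordinates. As utilities need not be integers, we use the usual extension of the harmonic numbers,
\[
H(x)=\sum_{\ell=1}^\infty\Bigl(\frac1\ell-\frac1{\ell+x}\Bigr)\qquad(x>-1),
\]
which \citet{LPA24} use to generalize Proportional Approval Voting. Every summand is increasing and concave, and telescoping gives $H(x+1)-H(x)=\frac1{x+1}$. By concavity, for $s\in[0,1]$,
\begin{equation}\label{eq:H}
H(x+s)-H(x)\ge\frac{s}{x+1}\quad(x\ge0),\qquad H(x)-H(x-s)\le\frac sx\quad(x>0).
\end{equation}

A \emph{round} starts from a set $W^-$ of earlier winners. Each voter has a \emph{balance} $b_i\ge0$ and a \emph{reserve weight} $\lambda_i\ge0$. Suppose the round selects $X\subseteq C\setminus W^-$, so that voter $i$ gains $g_i=u_i(X\mid W^-)$. She spreads her balance evenly over $g_i$ units of utility and $\lambda_i$ units of reserve. Her \emph{payment}, \emph{reserve}, and \emph{bid} are
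\begin{equation}\label{eq: pay}
p_i=\frac{b_i\,g_i}{\lambda_i+g_i},\qquad r_i=b_i-p_i,\qquad t_i=\frac{b_i}{\lambda_i+g_i+1},
\end{equation}
where $p_i=0$ if $g_i=0$. The bid is what each unit would receive if there were one more. In the terminology of \citet{BGP26}, it is the water level of the Robin Hood operator. The \emph{value} of $X$ is
\[
\V(X)=\sum_{i\in N}b_i\,H\bigl(\lambda_i+u_i(X\mid W^-)\bigr).
\]

\paragraph{Adding a candidate.} The value rises by at least the sum of the bids for the new candidate.

\begin{lemma}\label{lem:add}
For $c\notin W^-\cup X$, we have $\V(X\cup c)-\V(X)\ge\sum_{i\in N}t_i\,u_i(c\mid W^-\cup X)$.
\end{lemma}
\begin{proof}
Apply the first inequality of \eqref{eq:H} with $x=\lambda_i+g_i$ and $s=u_i(c\mid W^-\cup X)$, multiply by $b_i$, and sum over voters.
\end{proof}

\paragraph{Deleting a candidate.} Taken together, the losses from single deletions are covered by the payments.

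\begin{lemma}\label{lem:del}
We have $\sum_{d\in X}\bigl(\V(X)-\V(X\setminus d)\bigr)\le\sum_{i\in N}p_i$.
\end{lemma}
\begin{proof}
Voters with $g_i=0$ contribute nothing to either side. By the second inequality of \eqref{eq:H}, any other voter contributes at most $\frac{b_i}{\lambda_i+g_i}\sum_{d\in X}u_i(d\mid W^-\cup(X\setminus d))$ to the left-hand side. By \eqref{eq:sub2}, this is at most $p_i$.
\end{proof}

Following \citet{Sko26}, we handle unequal costs by subtracting them from the objective. Call $X$ \emph{locally optimal} if neither adding nor deleting one candidate increases $\V(X)-q(X)$. Any maximizer is locally optimal.

\begin{theorem}\label{thm:round}
If $X$ is locally optimal, then
\begin{itemize}
\item[(a)] $\sum_{i\in N}t_i\,u_i(c\mid W^-\cup X)\le q_c$ for every $c\in C$, and
\item[(b)] $q(X)\le\sum_{i\in N}p_i$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) For $c\in W^-\cup X$, the sum is zero. For every other $c$, combine Lemma~\ref{lem:add} with $\V(X\cup c)-\V(X)\le q_c$.

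(b) Sum the inequalities $q_d\le\V(X)-\V(X\setminus d)$ over $d\in X$ and apply Lemma~\ref{lem:del}.
\end{proof}

\section{The Harmonic Reserve Rule}\label{sec:rule}

We now chain rounds together. A superscript $j$ marks the quantities of round $j$.

\begin{definition}
The \emph{harmonic reserve rule} starts with $W^0=\emptyset$ and $r_i^0=0$. In round $j=1,\dots,J$, it uses $W^-=W^{j-1}$ and the balances $b_i^j=r_i^{j-1}+\frac1J$, selects a locally optimal set $X^j$, and sets $W^j=W^{j-1}\cup X^j$. It returns $W=W^J$. We consider two schedules:
\begin{itemize}
\item the \emph{long schedule}, with $J=m$ and $\lambda_i^j=\bigl\lceil\sqrt{u_i(W^{j-1})+1}\,\bigr\rceil$;
\item the \emph{short schedule}, with $J=2$, $\lambda_i^1=1$, and $\lambda_i^2=0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
The harmonic reserve rule returns a feasible set. This set is $f_1$-priceable under the long schedule and $f_2$-priceable under the short schedule. In particular, the $f_1$-core and the $f_2$-core are always non-empty.
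\end{theorem}

Since each voter receives one unit of money in total, we have
\begin{equation}\label{eq:money}
r_i^J+\sum_{j=1}^Jp_i^j=1.
\end{equation}
Our certificate consists of the average prices
\begin{equation}\label{eq:prices}
\pi_{ic}=\frac1J\sum_{j=1}^Jt_i^j\,u_i(c\mid W^j).
\end{equation}
By \eqref{eq:sub1}, every $T\subseteq C$ satisfies
\begin{equation}\label{eq:priceT}
\pi_i(T)\ge\frac1J\sum_{j=1}^Jt_i^j\,\bigl(u_i(T)-u_i(W^j)\bigr).
\end{equation}
This inequality shows why voters need reserves. A voter who spends her whole balance in every round never bids more than $\frac1J$. For her, the right-hand side is at most $u_i(T)/J$, which is useless unless her utility exceeds the number of rounds.

The next two lemmas bound the right-hand side of \eqref{eq:priceT}. They do not use local optimality. They hold for \emph{every} chain $W^0\subseteq\dots\subseteq W^J=W$, even with $W^0\ne\emptyset$, provided that balances, reserves, and bids are computed as above. In their proofs, we fix a voter, drop her index, and write the round as a subscript. We also write $U=u_i(T)$, $u_j=u_i(W^j)$, and $D_j=U-u_j$.

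\paragraph{The long schedule.}
We track the square of the reserve. \citet{Sko21} uses a related quadratic potential to analyze Phragm\'en's sequential rule.

\begin{lemma}\label{lem:long}
Under the long schedule, $u_i(T)\ge f_1(u_i(W))$ implies $\pi_i(T)\ge1+\frac1m$.
\end{lemma}
\begin{proof}
Let $s=\sqrt{u_J+1}$ and $D=D_J$. The hypothesis is equivalent to
\begin{equation}\label{eq:hyp}
D\ge U/e+8s.
\end{equation}
In particular, $m\ge U\ge D_0\ge\dots\ge D_J>0$.

Let $K_j=\lambda_j+1$, which is non-decreasing in $j$. Define $P_0=0$ and $P_j=r_j^2/(2K_j)$. We first show that every round satisfies
\begin{equation}\label{eq:step}
\frac{t_j}{J}+P_{j-1}\ \ge\ t_j^2g_j+P_j.
\end{equation}
Since $(r_{j-1}-K_jt_j)^2\ge0$, we have $P_{j-1}\ge r_{j-1}^2/(2K_j)\ge t_jr_{j-1}-\frac12K_jt_j^2$. Moreover, $r_{j-1}+\frac1J=b_j=t_j(K_j+g_j)$. Hence the left-hand side of \eqref{eq:step} is at least
\[
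t_jb_j-\tfrac12K_jt_j^2=t_j^2g_j+\tfrac12K_jt_j^2.
\]
Finally, $r_j=b_j\frac{\lambda_j}{\lambda_j+g_j}\le b_j\frac{K_j}{K_j+g_j}=K_jt_j$, so $\frac12K_jt_j^2\ge P_j$. This proves \eqref{eq:step}.

Multiply \eqref{eq:step} by $D_{j-1}$, use $P_jD_{j-1}\ge P_jD_j$, and sum over $j$. The potential terms telescope, leaving
\[
Z:=\frac1J\sum_{j=1}^Jt_jD_{j-1}\ \ge\ \sum_{j=1}^Jt_j^2g_jD_{j-1}+\frac{r_J^2D}{2K_J}.
\]
With $\kappa_j=1+\frac1{\lambda_j+g_j}$, the payment in round $j$ is $p_j=\kappa_jt_jg_j$. By \eqref{eq:money} and the Cauchy--Schwarz inequality,
\[
1=\Bigl(\sum_{j=1}^J\kappa_jt_jg_j+r_J\Bigr)^2\le Z\cdot Y,
\qquad\text{where}\quad
Y=\sum_{j=1}^J\frac{\kappa_j^2g_j}{D_{j-1}}+\frac{2K_J}{D}.
\]

It remains to bound $Y$. We have $\lambda_j+g_j\ge\sqrt{u_{j-1}+1}+g_j\ge\sqrt{u_j+1}\ge1$, and therefore $\kappa_j^2\le1+3/\sqrt{u_j+1}$. Since $g_j=u_j-u_{j-1}$, comparing sums with integrals gives
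\[
\sum_{j=1}^J\frac{g_j}{D_{j-1}}\le\int_0^{u_J}\frac{\mathrm dv}{U-v}=\ln\frac UD,
\qquad
\sum_{j=1}^J\frac{g_j}{\sqrt{u_j+1}}\le\int_0^{u_J}\frac{\mathrm dv}{\sqrt{v+1}}=2s-2.
\]
Using $K_J\le s+2$, then $\ln x\le x/e$, and then \eqref{eq:hyp}, we obtain
\[
Y\le\ln\frac UD+\frac{3(2s-2)+2(s+2)}{D}\le\frac{U/e+8s-2}{D}\le1-\frac2D.
\]
Thus $Z\ge1/Y\ge1+\frac2D\ge1+\frac2m$. As $\sum_jt_jg_j\le\sum_jp_j\le1$ and $J=m$, inequality \eqref{eq:priceT} yields
\[
\pi_i(T)\ge\frac1J\sum_{j=1}^Jt_jD_j=Z-\frac1J\sum_{j=1}^Jt_jg_j\ge1+\frac1m.\qedhere
\]
\end{proof}

\paragraph{The short schedule.}
With two rounds, the average price can be written out explicitly.

\begin{lemma}\label{lem:short}
Under the short schedule, $u_i(T)\ge f_2(u_i(W))$ implies $\pi_i(T)\ge1+\frac1{400}$.
\end{lemma}
\begin{proof}
Let $\gamma=1.82$, $\beta=0.82$, $x=g_1+1$, and $y=g_2+1$. By \eqref{eq: pay},
\[
t_1=\frac1{2(x+1)},\qquad r_1=\frac1{2x},\qquad t_2=\frac{x+1}{2xy}.
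\]
From $U\ge\gamma(u_0+g_1+g_2+1)$, we get $D_1\ge\gamma y+\beta(x-1)$ and $D_2\ge\beta y+\beta(x-1)+1$. Write $z=\frac1x\in(0,1]$. By \eqref{eq:priceT} and the AM--GM inequality,
\begin{align*}
4\pi_i(T)&\ge\frac{\gamma y}{x+1}+\frac{(x+1)(\beta(x-1)+1)}{xy}+\beta\Bigl(\frac{x-1}{x+1}+\frac{x+1}{x}\Bigr)\\
&\ge2\sqrt{\gamma\bigl(\beta+(1-\beta)z\bigr)}+\beta\Bigl(\frac2{1+z}+z\Bigr).
\end{align*}
The first term in the last line is concave in $z$. It is at least $2.44$ at $z=0$ and at least $2.69$ at $z=1$, so it is at least $2.44+0.25z$. A second use of AM--GM gives
\[
4\pi_i(T)\ge1.37+1.07(1+z)+\frac{1.64}{1+z}\ge1.37+2\sqrt{1.07\cdot1.64}\ge4.01.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:round}(b) and \eqref{eq:money}, we have $q(W)\le\sum_i\sum_jp_i^j\le n$. The prices \eqref{eq:prices} satisfy (L1) by Theorem~\ref{thm:round}(a), and (L2) by Lemma~\ref{lem:long} or Lemma~\ref{lem:short}. The last claim follows from Lemma~\ref{lem:cert}.
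\end{proof}

\section{Polynomial-Time Computation}\label{sec:comp}

Reaching an exact local optimum might take many steps. However, Lemmas~\ref{lem:long} and~\ref{lem:short} establish (L2) with room to spare. We use this room to ignore small improvements and to select very cheap candidates outright.

\begin{theorem}\label{thm:poly}
A set in the $f_1$-core and a set in the $f_2$-core can each be computed in deterministic polynomial time.
\end{theorem}
\begin{proof}
Let $\eta=\min\{\frac1m,\frac1{400}\}$ and $\delta=\eta/10$. Let $\tilde H$ be the sum of the first $L=\lceil(2m+2)/\delta\rceil$ terms of $H$. It is increasing and concave, and
\[
\tilde H(x+1)-\tilde H(x)=\frac1{x+1}-\frac1{x+L+1}.
\]
This difference is at most $\frac1{x+1}$, and it is at least $\frac{1-\delta}{x+1}$ for $x\le2m+1$. Define $\tilde\V$ like $\V$, with $\tilde H$ in place of $H$. Since $\lambda_i+g_i\le2m+1$, Lemma~\ref{lem:add} holds for $\tilde\V$ with a factor $1-\delta$ on its right-hand side. Lemma~\ref{lem:del} holds unchanged.

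Run the rule from $W^0=\{c\in C:q_c\le\frac{\delta n}{2m}\}$. In each round, begin with $X=\emptyset$ and repeat the following steps while one of them applies:
\begin{itemize}
\item add a candidate $c\notin W^-\cup X$ with $\tilde\V(X\cup c)-\tilde\V(X)>(1+3\delta)q_c$;
\item delete a candidate $d\in X$ with $\tilde\V(X)-\tilde\V(X\setminus d)<(1+\delta)q_d$.
\end{itemize}
Each step raises $\tilde\V(X)-(1+2\delta)q(X)$ by more than $\frac{\delta^2n}{2m}$. Balances are at most $1$, so this quantity never exceeds its initial value by more than $nm$. Hence a round takes at most $2m^2/\delta^2$ steps. Each balance arises from the previous one by an affine map whose coefficients have polynomial encoding length, so all numbers have polynomial encoding length.

At the end of round $j$, Lemma~\ref{lem:del} gives $(1+\delta)q(X^j)\le\sum_ip_i^j$. Therefore $q(W)\le\frac{\delta n}2+\frac n{1+\delta}\le n$. By Lemma~\ref{lem:add}, the prices \eqref{eq:prices} satisfy (L1) after being multiplied by $1-4\delta\le\frac{1-\delta}{1+3\delta}$. They still satisfy (L2) by Lemmas~\ref{lem:long} and~\ref{lem:short}, because $(1-4\delta)(1+\eta)>1$.
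\end{proof}

\section{Optimality}\label{sec:lower}

The constant $\frac e{e-1}$ is optimal in two senses. No efficient algorithm beats it, and no price system certifies a better one, regardless of running time. For the first claim, we use the theorem of \citet{Fei98}: unless $\mathrm P=\mathrm{NP}$, maximum $k$-coverage has no polynomial-time approximation within a constant factor below $\frac e{e-1}$. We remove the additive term by partial enumeration, as in \citet{KMN99}.

\begin{theorem}\label{thm:lower}
Let $f$ be non-decreasing with $\limsup_{u\to\infty}f(u)/u<\frac e{e-1}$. The following hold for committee elections with coverage utilities.
\begin{itemize}
\item[(a)] Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always finds a set in the $f$-core, even for $n=1$.
\item[(b)] In some instance, no feasible set is $f$-priceable.
\end{itemize}
\end{theorem}
\begin{proof}
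Choose $\gamma\in[1,\frac e{e-1})$ and $a\ge0$ such that $f(u)\le\gamma u+a$ for all $u$.

(a) Fix a positive integer $h$ with $\gamma+\frac ah<\frac e{e-1}$. Let $v\ne0$ be the coverage function of a maximum $k$-coverage instance. We may assume $k>h$, as otherwise enumeration solves the instance. For each set $Q$ of size $h$ with $\mu=v(Q)/h>0$, run the supposed algorithm with $k-h$ seats, the candidates $\{c\notin Q:v(c\mid Q)\le\mu\}$, and one voter with utility $v(\,\cdot\mid Q)/\mu$. Let $W_Q$ be its output, and return the best of the sets $Q\cup W_Q$.

Order an optimal solution $O$ greedily by marginal value, and let $Q$ consist of its first $h$ elements. Every $c\in O\setminus Q$ has $v(c\mid Q)\le\mu$, so the voter can propose $O\setminus Q$. Hence $v(O\mid Q)<\gamma\,v(W_Q\mid Q)+a\mu$. Adding $v(Q)$ gives $v(O)<(\gamma+\frac ah)\,v(Q\cup W_Q)$, and Feige's theorem applies.

(b) Choose $\eps\in(0,1)$ with $\gamma(1-\frac1e)<(1-\eps)^2$. Take $k$ seats and $m$ candidates, where $k$ is large and $m$ is large compared to $k$. Let $\ell=\lfloor(1-\eps)^2k\rfloor$. There is one voter for each coloring $C\to[k]$, and her utility for a set is the number of colors in it.

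Suppose that some $W$ with $|W|\le k$ is $f$-priceable. Call voter $i$ \emph{typical} if $f(u_i(W))\le\ell$ and each of her color classes has size at least $(1-\eps)\frac mk$. For a uniformly random voter, $u_i(W)$ has mean at most $(1-\frac1e+o(1))k$. By McDiarmid's inequality, it exceeds its mean by $k^{2/3}$ with probability at most $\exp(-2k^{1/3})$. Applying the law of large numbers to the color classes, we find that at least $(1-\eps)n$ voters are typical.

Fix a typical voter $i$. Choose $\ell$ distinct colors uniformly at random, and one uniformly random candidate of each. The resulting set has utility $\ell$, so its price exceeds $1$. It contains each candidate with probability at most $\frac{\ell}{(1-\eps)m}$, and thus $\pi_i(C)>(1-\eps)\frac m\ell$. Summing over typical voters gives $\sum_i\pi_i(C)>(1-\eps)^2\frac{nm}\ell\ge q(C)$, contradicting (L1).
\end{proof}

\section{Extension to Divisible Goods}\label{sec:div}

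We finally turn to the model of \citet{PV26}, where Theorem~\ref{thm:lower} does not apply. An \emph{outcome} is a vector $x\in\R^m_{\ge0}$ with $|x|=\sum_cx_c\le n$. Utilities are non-negative, continuous, non-decreasing, and concave functions of the outcome. An outcome $x$ is in the \emph{$\alpha$-core} if there are no non-empty coalition $S$ and outcome $y$ with $|y|\le|S|$ and $u_i(y)>\alpha\,u_i(x)$ for all $i\in S$.

\begin{theorem}\label{thm:div}
For every $\eps\in(0,1)$, an outcome in the $(\frac43+\eps)$-core can be obtained by averaging approximate solutions of $O(n\eps^{-2}\log 2n)$ convex programs. If each utility is given as a minimum of rational affine functions, this takes time polynomial in the input size and $\frac1\eps$.
\end{theorem}

We again average certificates over rounds. This time, each round produces a complete outcome, and each voter announces a utility level at which she wants it to be evaluated.

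We prove the theorem with the factor $\frac43+O(\eps)$ for rational $\eps\le\frac14$. Subtracting $u_i(0)$ from $u_i$ only makes blocking easier, so assume $u_i(0)=0$. Let $M_i=\max_xu_i(x)$. A voter with $M_i=0$ never blocks and may be given the utility $|x|$, so assume $M_i>0$. For a \emph{level} $L\in(0,M_i]$ and $z\in\R^m_{\ge0}$, define
\[
\varphi_{i,L}(z)=\max\{\mu\ge0:z\ge\mu w\text{ for some outcome $w$ with }u_i(w)\ge L\}.
\]
The outcomes with $u_i(w)\ge L$ form a non-empty compact convex set not containing $0$. Hence $\varphi_{i,L}$ is finite, homogeneous of degree one, and superadditive. It is non-increasing in $L$. By concavity of $u_i$,
\begin{equation}\label{eq:gauge}
\varphi_{i,L}(y)\ge u_i(y)/L\qquad\text{for every outcome $y$ with }u_i(y)\ge L.
\end{equation}
The next lemma is the usual optimality condition for Nash welfare. It plays the role of Theorem~\ref{thm:round}.

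\begin{lemma}\label{lem:nash}
Fix a level for each voter $i$, and write $\varphi_i$ for the corresponding function. Let the outcome $z$ maximize $\sum_i\ln\varphi_i(z)$ up to an additive error of $\eps^2/16$, and let $\gamma_i=(1+\eps)\varphi_i(z)$. Then $\sum_i\varphi_i(y)/\gamma_i\le|y|$ for all $y\in\R^m_{\ge0}$.
\end{lemma}
\begin{proof}
By homogeneity, assume $|y|=n$. Let $\rho_i=\varphi_i(y)/\varphi_i(z)$ and $\sigma=\frac\eps{4n}$. Comparing $z$ with the outcome $(z+\sigma y)/(1+\sigma)$ and using superadditivity, we get
\[
\ln\Bigl(1+\sigma\sum_i\rho_i\Bigr)\le\sum_i\ln(1+\sigma\rho_i)\le n\ln(1+\sigma)+\frac{\eps^2}{16}\le\frac\eps4\Bigl(1+\frac\eps4\Bigr)=:v.
\]
Hence $\sum_i\rho_i\le(e^v-1)/\sigma\le v(1+v)/\sigma\le(1+\eps)n$.
\end{proof}

Taking $y$ to be a favorite outcome of voter $i$ and using \eqref{eq:gauge}, we see that a voter with level $L$ has
\begin{equation}\label{eq:gamma}
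\gamma_i\ge\frac{M_i}{nL}\ge\frac1n.
\end{equation}
We choose levels so that, among the rounds in which a voter uses roughly the same level, $1/\gamma_i$ averages to about $1$. The bookkeeping is borrowed from calibrated forecasting \citep{Fos99,GR22}.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Let $R=\lceil\log_{1+\eps}n\rceil$ and $J=\lceil(R+1)n/\eps\rceil$. In each round $j\in[J]$, all voters announce levels, and we compute $z^j$ and $\gamma_i^j$ as in Lemma~\ref{lem:nash}. We return $x=\frac1J\sum_jz^j$.

Fix a voter and drop her index. Let $L_k=M(1+\eps)^{k-R}$ for $k=0,\dots,R+1$, so that $L_0\le M/n$ and $L_R=M$. She books each round to one of the \emph{accounts} $1,\dots,R+1$. Let $A_k$ be the sum of $1-1/\gamma^j$ over the rounds booked to account $k$ so far. In round $j$, she takes the least $k\in[R]$ with $A_k\le0$, or $k=R+1$ if there is none, and announces $L_{k-1}$. She books the round to account $k$ if $\gamma^j\ge1$, and to account $k-1$ otherwise. By \eqref{eq:gamma}, the second case cannot occur for $k=1$.

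A negative entry is at least $1-n$ and goes to an account whose sum is positive. A non-negative entry is at most $1$ and goes to account $R+1$ or to an account whose sum is non-positive. Therefore, at all times,
\[
A_k\ge-n\quad\text{for all }k,\qquad A_k\le1\quad\text{for }k\le R.
\]
Every round in account $k$ uses level $L_{k-1}$ or $L_k$. Let $J_k$ be the final number of these rounds, and let $\theta_k=\max\{J_k-n,0\}/J$. By the choice of $J$, we have $1-\eps\le\sum_k\theta_k\le1$.

We first bound the voter's utility. Since $\gamma\ge2-1/\gamma$ for all $\gamma>0$, the values $\gamma^j$ in account $k$ sum to at least $J_k+A_k\ge J_k-n$. By superadditivity of $\varphi_{L_{k-1}}$, these rounds contribute to $x$ a vector that is at least $\frac{\theta_k}{1+\eps}w_k$, for some outcome $w_k$ with $u(w_k)\ge L_{k-1}$. Monotonicity and concavity give
\begin{equation}\label{eq:util}
(1+\eps)^2\,u(x)\ge\sum_k\theta_kL_k.
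\end{equation}

Next, let $y$ be an outcome with $U=u(y)>0$. Define its average price as $\pi(y)=\frac1J\sum_j\varphi^j(y)/\gamma^j$, where $\varphi^j$ is the voter's function in round $j$. If $L_k\le U$, then $k\le R$, so the values $1/\gamma^j$ in account $k$ sum to $J_k-A_k\ge J_k-n$. By \eqref{eq:gauge},
\begin{equation}\label{eq:divprice}
\pi(y)\ge\sum_{k\,:\,L_k\le U}\theta_k\,\frac U{L_k}.
\end{equation}
If $L_k\le U$, then $\frac{L_k}U+\frac U{4L_k}\ge1$ by AM--GM. Otherwise $\frac{L_k}U\ge1$. Thus, \eqref{eq:util} and \eqref{eq:divprice} combine to
\begin{equation}\label{eq:final}
(1+\eps)^2\,\frac{u(x)}{U}+\frac{\pi(y)}4\ \ge\ \sum_k\theta_k\ \ge\ 1-\eps.
\end{equation}

Now suppose that a non-empty coalition $S$ proposes $y$ with $|y|\le|S|$ and $u_i(y)>0$ for all $i\in S$. By Lemma~\ref{lem:nash}, $\sum_{i\in S}\pi_i(y)\le|S|$, so some member has $\pi_i(y)\le1$. For her, \eqref{eq:final} gives
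\[
u_i(y)\le\frac{(1+\eps)^2}{3/4-\eps}\,u_i(x)=\Bigl(\frac43+O(\eps)\Bigr)u_i(x).
\]

Each round maximizes a concave function over the set of outcomes. If $u_i$ is a minimum of affine functions, then $M_i$ is the value of a linear program, and the substitution $v=\mu w$ turns the condition $\varphi_{i,L}(z)\ge\mu$ into linear constraints. Each round then maximizes a sum of logarithms over an explicit polytope, which can be done to the required accuracy in polynomial time.
\end{proof}

\section{Discussion}

We have shown that $\frac e{e-1}$ is the optimal factor for submodular utilities, both for computing approximately stable outcomes and for certifying them by prices. In the argument of \citet{BGP26}, the reserve measures how much a voter could offer for one more candidate. In ours, it also smooths her bids over time, so that certificates from different rounds can be combined at little cost.

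Our results leave several questions open. Theorem~\ref{thm:lower} does not rule out outcomes with a better factor that are neither priceable nor efficiently computable. For mere existence, the factor lies between $1.015$ and $\frac e{e-1}$. We also do not know whether the term $8\sqrt{u+1}$ can be replaced by a constant. With the additive term fixed to one candidate, the best polynomial-time factor lies between $\frac e{e-1}$ and $1.82$, and our proof does not cover the stronger benchmark $\max_cu_i(W\cup c)$ of \citet{MSWW22}.

For divisible goods, we do not claim that $\frac43$ is optimal. \citet{PV26} show that some factor $1+\delta$ is PPAD-hard under the PCP-for-PPAD conjecture, and it would be interesting to locate the threshold.

\end{document}
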